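\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{myproof}{\noindent\textit{Proof. }}{\nopagebreak\hfill$\Box$\medskip}

\newcommand{\mg}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\prob}{\mathsf{prob}}
\newcommand{\pri}{\mathsf{pri}}

\begin{document}

\title{A Direct Correctness Proof for Strategy Improvement in 2.5 Player Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hahn, Schewe, Turrini, and Zhang solve 2.5 player parity games with two update rules: profitable switches, and a qualitative analysis of the subgame of neutral edges.
Their correctness proof passes through two game transformations and an approximation by reachability games.
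We prove the same theorem on the game itself, from elementary facts about finite Markov chains.
The main observation is that, if a strategy without profitable switches is beaten by another strategy, then the vertices where it is beaten by the largest margin form a new winning region in the neutral subgame.
No reduction and no determinacy theorem is needed.
\end{abstract}

\section{Introduction}

In a 2.5 player parity game, two opponents and chance move a token through a finite graph whose vertices carry priorities.
Player~$0$ wants the least priority that recurs forever to be even, and Player~$1$ wants it to be odd.
The qualitative problem asks where Player~$0$ can win almost surely.
The quantitative problem asks for the best probability of winning that she can guarantee.

Hahn, Schewe, Turrini, and Zhang~\cite{HSTZ} solve the quantitative problem by strategy improvement.
Their first rule redirects Player~$0$ to successors of higher value.
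Their second rule keeps only the \emph{neutral} edges, along which the players leave the current value unchanged, and adopts an almost surely winning strategy of this subgame.
Their main theorem \cite[Theorem~4]{HSTZ} states that the algorithm is correct: every update is a strict improvement, and a strategy that admits no update is optimal.
This paper gives a short proof of that theorem.

\subsection{An illustrating example}

The running example of~\cite{HSTZ} already shows our argument.
A vertex $v_0$ of Player~$0$ and a vertex $v_1$ of Player~$1$, both of priority $0$, form a cycle.
Either player may leave the cycle for a lottery.
Player~$0$ wins her own lottery with probability $0.55$, and that of her opponent with probability $0.95$.

The strategy $f$ that leaves the cycle has value $0.55$ on both vertices, so the first rule does not apply to it.
The strategy $g$ that stays has value $0.95$ on both.
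The gap between the two values is thus $0.4$ on $\{v_0,v_1\}$ and $0$ elsewhere.
Player~$1$ cannot leave $\{v_0,v_1\}$ along a neutral edge, and he loses if he stays.
Hence the set where the gap is largest is a new winning region for the second rule.
We will see that this is always the case.

\subsection{Proofs from the literature}

\paragraph*{Reduction to reachability games}
The proof in~\cite{HSTZ} approximates the parity game by a reachability game with very small stopping probabilities, following Andersson and Miltersen~\cite{AM}.
A second transformation copies a region of the game once for each strategy on that region, so that a simultaneous update becomes a single switch.
Error estimates then carry the correctness of strategy improvement for reachability games~\cite{Condon} back to the parity game.
Berthon, Katoen, and Zhou~\cite{BKZ} have since given a direct polynomial reduction from parity to reachability games.

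\paragraph*{Constructing a counter strategy}
The closest earlier arguments are those of Chatterjee and Henzinger~\cite{CH} for parity games, and of Chatterjee, de Alfaro, and Henzinger~\cite{CdAH} for safety games.
Their algorithms also combine local switches with a qualitative step.
They show that the final strategy is optimal by building a strategy for the opponent from the solution of a qualitative game.
This approach can be adapted to the algorithm of~\cite{HSTZ}, but it then needs one memoryless strategy with which Player~$1$ wins the neutral subgame with positive probability wherever Player~$0$ does not win almost surely.
That is memoryless determinacy for qualitative 2.5 player parity games~\cite{CJH03}, which itself takes a reduction to 2 player games or a recursion over the priorities.

Qualitative analysis also serves as a subroutine in the algorithm of Gimbert and Horn for tail objectives~\cite{GH}, and in the recent value iteration for parity games of Phalakarn and Hasuo~\cite{PH}.

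\subsection{A direct proof}

We compare the final strategy with a competing strategy of the \emph{same} player, and inspect the set where the competitor gains most.
This removes the need to solve the game for Player~$1$.

The ingredients are known.
Passing to the maximisers of a difference is the discrete maximum principle.
It appears in uniqueness proofs for fixed points \cite[Theorem~10.19]{BK} and in convergence proofs for value iteration~\cite{KKKW}; Phalakarn, Tsai, and Hasuo~\cite{PTH} call it \emph{maximality inheritance}.
The step from positive values on a closed set to almost sure winning is an elementary case of a familiar property of tail objectives, cf.~\cite{GH}.
Our proof that updates improve the value is a version of the recurrent class argument of~\cite{CH,CdAH}.
Our contribution is the proof of optimality in Lemma~\ref{lem:optimal}, and with it a proof of the whole theorem that uses nothing beyond finite Markov chains.

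\subsection{Organisation of the Paper}

Section~\ref{sec:terms} fixes the notation.
Sections~\ref{sec:si} and~\ref{sec:algorithm} recall the two update rules, and Section~\ref{sec:correctness} contains the proof.
For completeness, the appendix proves the one standard fact about 1.5 player games that we use.

\section{Terms and Concepts}
\label{sec:terms}

\begin{definition}
A \emph{2.5 player parity game} is a tuple $\mg=(V_0,V_1,V_r,E,\prob,\pri)$.
The finite vertex set $V$ is the disjoint union of $V_0$, $V_1$, and $V_r$, which belong to Player~$0$, Player~$1$, and chance.
The graph $(V,E)$ has no sinks.
For $v\in V_r$, $\prob(v)$ is a probability distribution whose support is the set of successors of $v$.
The function $\pri\colon V\to\mathbb N$ assigns priorities.
Player~$0$ wins an infinite path if the least priority that occurs infinitely often on it is even.
\end{definition}

A \emph{strategy} of a player selects one successor for each vertex of that player.
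We write $f,g$ for strategies of Player~$0$ and $h,k$ for strategies of Player~$1$.
A pair $(g,h)$ turns $\mg$ into a Markov chain on $V$ with transition matrix $M_{g,h}$.
Let $\val_{g,h}(v)$ be the probability that Player~$0$ wins in this chain from $v$.

\begin{definition}
The \emph{values} of a strategy $g$ and of the game are
\[
\val_g(v)=\min_h \val_{g,h}(v),\qquad \val(v)=\max_g\val_g(v).
\]
The strategy $g$ is \emph{optimal} if $\val_g=\val$, and it \emph{wins from} $v$ if $\val_g(v)=1$.
\end{definition}

Functions on $V$ are compared pointwise, and $y>x$ means $y\ge x$ and $y\ne x$.
These are the definitions of~\cite{HSTZ}.
Memory and randomisation would not change the values~\cite{CJH04}, but our proof does not use this.

A set of vertices is \emph{closed} in a Markov chain if no transition of positive probability leaves it.
A \emph{leaf} is a closed strongly connected component.
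Every non-empty closed set contains a leaf, and a leaf that meets a closed set lies inside it.
Whether a set is closed, or a leaf, for $(g,h)$ depends only on the choices that $g$ and $h$ make on that set.

We call a leaf \emph{even} or \emph{odd} according to its least priority.
A finite Markov chain almost surely enters a leaf and visits all vertices of that leaf infinitely often \cite[Chapter~10]{BK}.
So $\val_{g,h}$ is the probability of reaching an even leaf.
It is $1$ on even leaves and $0$ on odd leaves, and $\val_{g,h}=M_{g,h}\val_{g,h}$.

Fixing a strategy of Player~$0$ leaves a Markov decision process, for which the following is standard (cf.~\cite{CY} and the appendix).

\begin{proposition}
\label{prop:mdp}
For every strategy $g$ of Player~$0$,
\begin{enumerate}
\item[(a)] there is a \emph{best response}, that is, a strategy $h$ with $\val_{g,h}=\val_g$; and
\item[(b)] $\val_g(v)\le\val_g(w)$ for all $(v,w)\in E$ with $v\in V_1$.
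\end{enumerate}
\end{proposition}

\section{Strategy Improvement}
\label{sec:si}

Let $f$ be the current strategy of Player~$0$, and put $x=\val_f$.

\begin{definition}[first rule~\cite{HSTZ}]
An edge $(v,w)$ with $v\in V_0$ is a \emph{profitable switch} if $x(w)>x(v)$.
The set $\I_f$ consists of the strategies $g\ne f$ such that $(v,g(v))$ is profitable whenever $g(v)\neq f(v)$.
\end{definition}

By Proposition~\ref{prop:mdp}(a), $x(f(v))=x(v)$ on $V_0$, and the value of a random vertex is the average of the values of its successors.
Together with part~(b), this gives, for every pair $(g,h)$,
\begin{equation}
\label{eq:step}
(M_{g,h}x-x)(v)=
\begin{cases}
x(g(v))-x(v) & \text{if } v\in V_0,\\
x(h(v))-x(v)\ \ge 0 & \text{if } v\in V_1,\\
0 & \text{if } v\in V_r.
\end{cases}
\end{equation}
In particular, for all strategies $f$ and $h$,
\begin{equation}
\label{eq:sub}
\val_f\le M_{f,h}\val_f .
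\end{equation}

\section{Algorithm}
\label{sec:algorithm}

\begin{definition}[neutral subgame~\cite{HSTZ}]
An edge $(v,w)$ is \emph{neutral} for $f$ if $v\in V_r$ or $x(w)=x(v)$.
The \emph{neutral subgame} $\mg'$ is $\mg$ restricted to these edges.
Its strategies are called \emph{neutral}.
\end{definition}

Both $f$ and its best responses are neutral, so $\mg'$ has no sinks.
Let $W=\{v\mid x(v)=1\}$, and let $W'$ be the set of vertices from which some neutral strategy of Player~$0$ wins in $\mg'$.
Since $f$ still wins from $W$ when Player~$1$ is restricted to neutral edges, $W\subseteq W'$.

\begin{definition}[second rule~\cite{HSTZ}]
If $W=W'$, then $\I'_f=\I''_f=\emptyset$.
Otherwise, $\I''_f$ consists of the strategies that agree with $f$ outside $W'$, and agree on $W'$ with a neutral strategy that wins in $\mg'$ from all of $W'$.
The set $\I'_f$ consists of those members of $\I''_f$ that also agree with $f$ on $W$.%
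\footnote{Definition~9 of~\cite{HSTZ} compares $W'$ with the winning region of $\mg$, whereas Lemmas~1 and~2 there compare it with the winning region of $f$, our $W$.
We follow the lemmas, as one must for arbitrary initial strategies.
Indeed, let a Player~$0$ vertex of priority $1$ have a self-loop and lie on a 2-cycle through a vertex of priority $0$.
The self-loop strategy is not optimal, yet it has no profitable switch and $\mg'=\mg$.
The two readings coincide once $f$ wins wherever Player~$0$ can, which the initialisation in the appendix of~\cite{HSTZ} ensures.}
\end{definition}

The algorithm starts from any strategy $f$.
As long as $\I_f\cup\I'_f$ is not empty, it replaces $f$ by any member of this set.
The two rules may be used in any order.
We also cover the variant with $\I''_f$ in place of $\I'_f$.

\section{Correctness}
\label{sec:correctness}

\subsection{The proof in outline}

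We show that
\begin{enumerate}
\item the second rule is applicable whenever $W\ne W'$ (Lemma~\ref{lem:hold});
\item both rules strictly increase the value (Lemma~\ref{lem:improve}); and
\item if $f$ has no profitable switch and is not optimal, then $W\neq W'$ (Lemma~\ref{lem:optimal}).
\end{enumerate}
The last two steps both inspect the set where the difference between the values of two strategies is largest.
Throughout, $x=\val_f$, and neutrality refers to $f$.

\subsection{Closed sets}

\begin{lemma}[maximum principle]
\label{lem:max}
Let $M$ be the transition matrix of a Markov chain on $V$, and let $d\colon V\to\mathbb R$ satisfy $d\le Md$.
Then the set on which $d$ attains its maximum is closed.
\end{lemma}

\begin{myproof}
If $d(v)$ is maximal, then the average $(Md)(v)$ can reach $d(v)$ only if $d$ is maximal at every successor of $v$.
\end{myproof}

We say that $g$ \emph{holds} a set $U\subseteq V$ if $g$ uses only neutral edges on $U$ and, for every neutral $h$, the set $U$ is closed for $(g,h)$ and contains no odd leaf.
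This depends only on the choices of $g$ on $U$.
It describes winning in $\mg'$, as follows.
\begin{enumerate}
\item[(i)] If $g$ holds $U$, then $U\subseteq W'$.
Indeed, following $g$ on $U$ and $f$ elsewhere is neutral and wins in $\mg'$ from $U$.
\item[(ii)] A neutral strategy $g$ holds the set of vertices from which it wins in $\mg'$.
This set contains no odd leaf.
It is closed by Lemma~\ref{lem:max} and~\eqref{eq:sub}, applied to the value of $g$ in $\mg'$.
\end{enumerate}
In particular, every member of $\I''_f$ is neutral and holds $W'$.

\begin{lemma}
\label{lem:hold}
If $W\ne W'$, then $\I'_f\neq\emptyset$.
\end{lemma}

\begin{myproof}
Choose a largest set $U\supseteq W$ that is held by a strategy $g$ agreeing with $f$ on $W$.
By (ii), $f$ itself holds such a set.

Suppose that some $g'$ holds a set $U'$.
Follow $g$ on $U$ and $g'$ elsewhere.
Against every neutral $h$, both $U$ and $U\cup U'$ are then closed.
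A leaf in $U\cup U'$ either lies in $U$ and is a leaf for $(g,h)$, or lies in $U'\setminus U$ and is a leaf for $(g',h)$.
In both cases it is even.
So the combined strategy holds $U\cup U'$, and $U'\subseteq U$ by the choice of $U$.

By (i) and (ii), this means $U=W'$.
Following $g$ on $W'$ and $f$ elsewhere gives a member of $\I'_f$.
\end{myproof}

\subsection{Correctness proof}

\begin{lemma}
\label{lem:improve}
If $g\in\I_f\cup\I''_f$, then $\val_g>\val_f$.
\end{lemma}

\begin{myproof}
Let $h$ be a best response to $g$, and put $y=\val_g=\val_{g,h}$ and $M=M_{g,h}$.
Then $y=My$.
Neither rule selects an edge that decreases $x$, so $x\le Mx$ by~\eqref{eq:step}.

Suppose that $x-y$ has a positive maximum.
By Lemma~\ref{lem:max}, it is attained on all of some leaf $L$ for $(g,h)$.
On $L$ we have $y<x\le1$.
So $L$ is odd, $y=0$ on $L$, and $x$ is a positive constant on $L$.
In particular, $g$ and $h$ use only neutral edges on $L$.

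If $g$ agreed with $f$ on $L$, then $L$ would be an odd leaf for $(f,h)$, and $x$ would be $0$ on $L$.
So $g$ makes a neutral change on $L$, which means that $g\in\I''_f$ and that $L$ meets $W'$.
Alter $h$ outside $L$ to make it neutral.
Then $L$ is still an odd leaf, although it meets the set $W'$ held by $g$.
This contradiction shows $y\ge x$.

Suppose now that $y=x$.
Then $x=Mx$, so $g$ and $h$ are neutral by~\eqref{eq:step}.
Hence $g\in\I''_f$, and $x=\val_{g,h}=1$ on $W'$ because $g$ holds $W'$.
But then $W=W'$, and $\I''_f$ is empty.
\end{myproof}

\begin{lemma}
\label{lem:optimal}
If $f$ has no profitable switch and is not optimal, then $W\ne W'$.
\end{lemma}

\begin{myproof}
Choose $g$ such that $y=\val_g$ exceeds $x$ at some vertex, and let $D$ be the set on which $y-x$ is maximal.
On $D$ we have $0\le x<y\le 1$, so $D$ is disjoint from $W$.
By~(i), it suffices to show that $g$ holds $D$.

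Let $h$ be neutral, and put $M=M_{g,h}$.
We have $y\le My$ by~\eqref{eq:sub}.
We have $Mx\le x$ by~\eqref{eq:step}, because $h$ is neutral and no switch is profitable.
Thus $y-x\le M(y-x)$, and $D$ is closed for $(g,h)$ by Lemma~\ref{lem:max}.
It contains no odd leaf, since $\val_{g,h}\ge y>0$ on $D$.

Finally, let $v\in D\cap V_0$.
Then $g(v)\in D$ and $y(g(v))=y(v)$, which gives $x(g(v))=x(v)$.
So $g$ uses only neutral edges on $D$.
\end{myproof}

\begin{theorem}
For every 2.5 player parity game, every initial strategy, and every choice of updates, the algorithm strictly increases the value in each step and terminates with an optimal strategy.
The same holds with $\I''_f$ in place of $\I'_f$.
\end{theorem}

\begin{myproof}
Recall that $\I'_f\subseteq\I''_f$.
By Lemma~\ref{lem:improve}, every step strictly increases the value, so none of the finitely many strategies occurs twice.
The final strategy $f$ satisfies $\I_f=\I'_f=\emptyset$.
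It therefore has no profitable switch, and $W=W'$ by Lemma~\ref{lem:hold}.
By Lemma~\ref{lem:optimal}, it is optimal.
\end{myproof}

\section{Discussion}

The algorithm of~\cite{HSTZ} works on the parity game alone, and so does the proof above.
It uses no auxiliary game other than the neutral subgame, which is part of the algorithm, and it involves no numerical estimates.
As in~\cite{HSTZ}, the sets $W$ and $W'$ may be computed by any correct solvers, such as those of~\cite{CY,HSTZqual}.
Only the definitions of these sets enter the proof.

Priorities served only to label each leaf as won or lost.
This is why no induction over priorities appears, and why the comparison in Lemma~\ref{lem:optimal} can take the place of determinacy.
The proof gives no better bound on the number of iterations than the number of strategies.

\begin{thebibliography}{99}

\bibitem{HSTZ}
E.~M. Hahn, S.~Schewe, A.~Turrini, and L.~Zhang, ``Synthesising strategy improvement and recursive algorithms for solving 2.5 player parity games,'' in \emph{VMCAI}, 2017. Numbering refers to arXiv:1607.01474, 2016.

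\bibitem{AM}
D.~Andersson and P.~B. Miltersen, ``The complexity of solving stochastic games on graphs,'' in \emph{ISAAC}, 2009.

\bibitem{Condon}
A.~Condon, ``On algorithms for simple stochastic games,'' in \emph{Advances in Computational Complexity Theory}, DIMACS Series, vol.~13, 1993.

\bibitem{BKZ}
R.~Berthon, J.-P. Katoen, and Z.~Zhou, ``A direct reduction from stochastic parity games to simple stochastic games,'' in \emph{CONCUR}, 2025.

\bibitem{CH}
K.~Chatterjee and T.~A. Henzinger, ``Strategy improvement and randomized subexponential algorithms for stochastic parity games,'' in \emph{STACS}, LNCS 3884, 2006, pp. 512--523.

\bibitem{CdAH}
K.~Chatterjee, L.~de~Alfaro, and T.~A. Henzinger, ``Strategy improvement for concurrent reachability and turn-based stochastic safety games,'' \emph{J. Comput. Syst. Sci.}, vol.~79, pp. 640--657, 2013.

\bibitem{CJH03}
K.~Chatterjee, M.~Jurdzi\'nski, and T.~A. Henzinger, ``Simple stochastic parity games,'' in \emph{CSL}, 2003.

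\bibitem{GH}
H.~Gimbert and F.~Horn, ``Solving simple stochastic tail games,'' in \emph{SODA}, 2010.

\bibitem{PH}
K.~Phalakarn and I.~Hasuo, ``Value iteration for stochastic parity games,'' arXiv:2607.18355, 2026.

\bibitem{BK}
C.~Baier and J.-P. Katoen, \emph{Principles of Model Checking}. MIT Press, 2008.

\bibitem{KKKW}
E.~Kelmendi, J.~Kr\"amer, J.~K\v{r}et\'insk\'y, and M.~Weininger, ``Value iteration for simple stochastic games: Stopping criterion and learning algorithm,'' in \emph{CAV}, 2018.

\bibitem{PTH}
K.~Phalakarn, Y.~C. Tsai, and I.~Hasuo, ``Widest path games and maximality inheritance in bounded value iteration for stochastic games,'' in \emph{ATVA}, 2025, arXiv:2508.06088.

\bibitem{CJH04}
K.~Chatterjee, M.~Jurdzi\'nski, and T.~A. Henzinger, ``Quantitative stochastic parity games,'' in \emph{SODA}, 2004.

\bibitem{CY}
C.~Courcoubetis and M.~Yannakakis, ``Markov decision processes and regular events,'' \emph{IEEE Trans. Autom. Control}, vol.~43, 1998.

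\bibitem{HSTZqual}
E.~M. Hahn, S.~Schewe, A.~Turrini, and L.~Zhang, ``A simple algorithm for solving qualitative probabilistic parity games,'' in \emph{CAV}, 2016.

\end{thebibliography}

\appendix[Best Responses]

Proposition~\ref{prop:mdp} is classical, and it is already needed to define the algorithm.
We derive it from Lemma~\ref{lem:max} to show that it conceals no difficulty.

Fix $g$, and write $p_h=\val_{g,h}$, $M_h=M_{g,h}$, and $y=\val_g$.
We use the following observation twice.
\begin{quote}
$(*)$ If $M_hy\le y$ and $p_h\ne y$, then $y$ is a constant less than $1$ on some even leaf $L$ for $(g,h)$.
\end{quote}
Indeed, $p_h-y$ has a positive maximum, which by Lemma~\ref{lem:max} is attained on all of some leaf.
There $p_h>0$, so the leaf is even and $p_h=1$ on it.

(a) List the strategies of Player~$1$ as $h_1,\dots,h_m$.
For $v\in V$, let $i(v)$ be the least index $i$ with $p_{h_i}(v)=y(v)$.
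Define $h(v)=h_{i(v)}(v)$ on $V_1$.
For every $v\in V$ and $i=i(v)$,
\[
(M_hy)(v)=(M_{h_i}y)(v)\le(M_{h_i}p_{h_i})(v)=y(v).
\]
Suppose that $p_h\neq y$, and take $L$ from $(*)$.
As $y$ is constant on $L$, the displayed inequality is an equality at every $v\in L$.
So every successor $w$ of $v$ in the chain satisfies $p_{h_{i(v)}}(w)=y(w)$, and hence $i(w)\le i(v)$.
Since $L$ is strongly connected, the index has a constant value $i$ on $L$.
Then $L$ is an even leaf for $(g,h_i)$, and $y=p_{h_i}=1$ on $L$, a contradiction.

(b) Suppose that $(v,w)\in E$, $v\in V_1$, and $y(w)<y(v)$.
Obtain $k$ from the best response $h$ by setting $k(v)=w$.
Then $M_ky\le y$, with strict inequality at $v$, so $p_k\ne y$.
Take the leaf $L$ for $(g,k)$ from $(*)$.
As $y$ is constant on $L$, we have $v\notin L$.
Thus $L$ is an even leaf for $(g,h)$, and $y=p_h=1$ on $L$, again a contradiction.
\hfill$\Box$

\end{document}
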